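# A short proof of the De March–Touzi irreducible convex paving theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De March and Touzi proved that two measures on $\mathbb R^d$ in convex order admit a martingale coupling with maximal conditional convex supports, and that the relative interiors of these supports form a measurable partition of $\mathbb R^d$. We give a short proof under the original first-moment assumption. Apart from textbook facts, it uses only Strassen's theorem that martingale couplings exist. The main observation is that duality is needed only for indicators of rectangles, where it follows from one application of the Hahn–Banach theorem.

## 1. Statement and previous work

Let $\mu,\nu$ be probability measures on $\mathbb R^d$ with finite first moments. Assume they are in convex order: $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for all convex $\varphi:\mathbb R^d\to\mathbb R$.

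For a probability measure $p$ on $\mathbb R^d$, write $b(p)$ for its barycentre, when it exists, and put
$$C(p)=\overline{\operatorname{conv}}\,(\operatorname{supp}p),\qquad I(p)=\operatorname{ri}C(p).$$
A *martingale kernel* is a Borel probability kernel $(p_x)_{x\in\mathbb R^d}$ with $b(p_x)=x$ for every $x$. Let $\mathcal M$ be the set of martingale couplings $P=\mu(dx)P_x(dy)$ of $\mu$ and $\nu$. By setting $P_x=\delta_x$ on a null set, we may always take $(P_x)$ to be a martingale kernel. Closed convex sets carry the Wijsman topology, which is generated by the maps $K\mapsto\operatorname{dist}(a,K)$, $a\in\mathbb R^d$.

**Theorem 1.** *There is a martingale kernel $(\hat p_x)$ such that $\hat P=\mu(dx)\hat p_x(dy)$ belongs to $\mathcal M$ and, with $I_x=I(\hat p_x)$, the following hold.*

**(a)** *For every $P\in\mathcal M$ and $\mu$-a.e. $x$, we have $\operatorname{supp}P_x\subset\operatorname{supp}\hat p_x$, and hence $C(P_x)\subset C(\hat p_x)$. The latter maximality property determines $C(\hat p_x)$ uniquely up to a $\mu$-null set.*

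**(b)** *The map $x\mapsto C(\hat p_x)$ is Borel.*

**(c)** *For every $x\in\mathbb R^d$ we have $x\in I_x$. If $I_x\cap I_{x'}\ne\emptyset$, then $\operatorname{supp}\hat p_x=\operatorname{supp}\hat p_{x'}$, and hence $I_x=I_{x'}$. Thus the cells $I_x$ partition $\mathbb R^d$.*

This contains the main theorem of De March and Touzi [10, Theorem 2.1]. That theorem concerns the convex supports only, and asserts analytic measurability in (b).

### Previous work

The case $d=1$ is due to Beiglböck and Juillet [6]. Ghoussoub, Kim and Lim [11] constructed a paving that depends on a given coupling. Obłój and Siorpaes [13] constructed one that is respected by all couplings, and conjectured its minimality. I know of the following approaches to the maximal paving.

- **De March and Touzi** [10] introduce tangent convex functions and prove a Komlós-type compactness theorem for them. They then obtain a quasi-sure duality from Choquet's capacitability theorem and characterise all polar sets. This identifies their dual paving with the maximal supports. Measurability is proved with Suslin schemes.
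- **Ciosmak** [9] develops a general theory of transports ordered by a cone of functions, using a Gelfand transform and Gleason parts. He constructs a kernel with maximal supports and shows that its cells are equal or disjoint on a set of full measure.
- **Schachermayer and Tschiderer** [14] assume second moments. They obtain a Borel paving from dual optimising sequences of the martingale Benamou–Brenier problem, and show that stretched Brownian motion is maximal. This builds on the theory of Bass martingales [2].
- **Beiglböck, Hasenbichler and Pammer** [5, §2] also assume second moments. They show that the cells of a coupling that is cyclically monotone for that problem are equal or disjoint. Their argument applies the Bass representation theorem of [2] to two-point problems.

### What is new

The contribution is the proof. If $I(p_x)$ and $I(p_{x'})$ meet, then $x$ and $x'$ can exchange mass without changing barycentres. This should contradict maximality unless the supports agree. The difficulty is to find a single null set outside which this works for *all* pairs $(x,x')$. The usual tool for such a step is a monotonicity principle, proved with Kellerer's capacitability-based duality and measurable selection [12, 4, 1].

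We replace this machinery with three observations.

1. Maximality says that countably many *rectangles* are null for every $P\in\mathcal M$.
2. Classical martingale duality can fail for Borel costs [7], but for a rectangle it is elementary and involves just two convex functions (Lemma 3).
3. Approximate dual optimisers need not converge. It suffices that their pointwise errors tend to zero almost everywhere, and this supplies the null set (Proposition 4).

The proof uses no capacitability, analytic sets, measurable selection theorem, compactness of convex functions, dual attainment or Bass martingales.

Some ingredients are borrowed, and all of them are proved below. The mixing in Step 1 is the exhaustion argument of [10, §6.3]. Submeasures with a common barycentre appear in [9], and two-point redistributions in [5]. Sequences of convex functions with vanishing error appear in [13, 14]. Lemma 2 is classical for exponential families [3]. The proof of Lemma 3 is modelled on the splitting argument of Cartier, Fell and Meyer [8].

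Sections 2–4 prove Theorem 1. Section 5 is a complement that recovers the boundary refinement [10, Proposition 2.4]. The separate theorems of [10] on general polar sets and quasi-sure duality are neither used nor reproved.

### The external input

Let $\mathcal C$ be the cone of Lipschitz convex functions on $\mathbb R^d$.

**Strassen's theorem** [15]. *Let $\alpha,\beta$ be finite positive measures on $\mathbb R^d$ with finite first moments. If $\int\varphi\,d\alpha\le\int\varphi\,d\beta$ for all $\varphi\in\mathcal C$, then $\beta=\int p_x\,\alpha(dx)$ for some martingale kernel $(p_x)$.*

This is equivalent to the usual formulation. The functions $\pm1$ force equal masses, and every finite convex function is an increasing limit of members of $\mathcal C$. In particular, $\mathcal M\ne\emptyset$.

## 2. Two lemmas

For a probability measure $p$ and $\theta\in\mathbb R^d$, define the *tilt*
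$$p^\theta(dy)=\frac{e^{\theta\cdot y-|y|^2}\,p(dy)}{\int e^{\theta\cdot w-|w|^2}\,p(dw)}.$$
Its density with respect to $p$ is bounded and strictly positive. The functions $e^{\theta\cdot y-|y|^2}$ and $y\,e^{\theta\cdot y-|y|^2}$ are bounded and continuous in $y$, and they depend continuously on $\theta$ in the supremum norm. Hence $p^\theta$ and $b(p^\theta)$ are jointly continuous in $(p,\theta)$, where measures carry the weak topology.

**Lemma 2.** *If $p$ has a finite first moment, then $b(p)\in I(p)$ and $I(p)=\{b(p^\theta):\theta\in\mathbb R^d\}$.*

*Proof.* Suppose $b(p)\notin I(p)$. By separation, there is an affine function $a$ with $a(b(p))=0$ that is nonnegative and not identically zero on $C(p)$. But $\int a\,dp=0$ forces $a=0$ on $\operatorname{supp}p$, and hence on $C(p)$, a contradiction. So $b(p)\in I(p)$. Applied to $p^\theta$, this gives $b(p^\theta)\in I(p^\theta)=I(p)$.

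Conversely, let $z\in I(p)$, let $E$ be the linear span of $C(p)-z$, and put
$$F(\theta)=\int e^{\theta\cdot(y-z)-|y|^2}\,p(dy)\ \ge\ \int\big(\theta\cdot(y-z)\big)^+e^{-|y|^2}\,p(dy).$$
The right side is continuous and positively homogeneous in $\theta$. It is strictly positive for $\theta\in E\setminus\{0\}$, because $z+t\theta\in C(p)$ for small $t>0$. So $F$ is coercive on $E$ and attains its minimum over $E$ at some $\theta$. The gradient
$$\nabla F(\theta)=F(\theta)\,\big(b(p^\theta)-z\big)$$
is orthogonal to $E$ and also lies in $E$. Hence $b(p^\theta)=z$. ∎

**Lemma 3 (duality for rectangles).** *For Borel sets $A,U\subset\mathbb R^d$,*
$$\max_{P\in\mathcal M}P(A\times U)=\inf_{f,g\in\mathcal C}\Big\{\int\max(f+\mathbf 1_U,\,g)\,d\nu-\int_Af\,d\mu-\int_{A^c}g\,d\mu\Big\}.$$

*Proof.* For $u\in L^1(\nu)$, let $S(u)$ be the infimum above with $u$ in place of $\mathbf 1_U$. For every $P\in\mathcal M$,
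$$\int_{A\times\mathbb R^d}u(y)\,P(dx,dy)\ \le\ S(u)\ \le\ \int u^+\,d\nu.\tag{1}$$
For the upper bound, take $f=g=0$. For the lower bound, estimate the maximum from below by $(f+u)(y)$ when $x\in A$ and by $g(y)$ when $x\notin A$. Then integrate against $P$ and use Jensen's inequality.

Thus $S$ is finite. It is sublinear, because $\mathcal C$ is a convex cone and $\max$ is sublinear on $\mathbb R^2$. By Hahn–Banach, there is a linear functional $\ell\le S$ on $L^1(\nu)$ with $\ell(\mathbf 1_U)=S(\mathbf 1_U)$. By (1), $-\int u^-d\nu\le\ell(u)\le\int u^+d\nu$. Therefore $\ell(u)=\int uh\,d\nu$ for a Borel function $h$ with $0\le h\le1$.

Let $\varphi\in\mathcal C$. Take $(f,g)=(\varphi,0)$ in the inequality $\ell(-\varphi)\le S(-\varphi)$, and $(f,g)=(0,\varphi)$ in $\ell(\varphi)\le S(\varphi)$. This gives
$$\int_A\varphi\,d\mu\le\int\varphi h\,d\nu,\qquad\int_{A^c}\varphi\,d\mu\le\int\varphi\,(1-h)\,d\nu.$$
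Strassen's theorem provides a martingale coupling of $\mu|_A$ with $h\nu$, and another of $\mu|_{A^c}$ with $(1-h)\nu$. Their sum $P$ lies in $\mathcal M$, and
$$P(A\times U)=\int_Uh\,d\nu=\ell(\mathbf 1_U)=S(\mathbf 1_U).$$
Together with (1), this proves the lemma. ∎

## 3. The key step

**Proposition 4.** *Let $(p_x)$ be a martingale kernel with $\mu(dx)p_x(dy)\in\mathcal M$. Let $U$ be a Borel set and put $A=\{x:p_x(U)=0\}$. Suppose that $P(A\times U)=0$ for all $P\in\mathcal M$. Then there is a Borel set $G$ with $\mu(G)=1$ such that*
$$I(p_x)\cap I(p_{x'})=\emptyset\qquad\text{for all }x\in G\cap A,\ x'\in G\setminus A.$$

*Proof.* By Lemma 3, choose $f_n,g_n\in\mathcal C$ for which the expression in braces is at most $2^{-n}$. Put $\psi_n=\max(f_n+\mathbf 1_U,g_n)$, a function of at most linear growth, and define
$$\Delta_n(x)=\int\psi_n\,dp_x-\mathbf 1_A(x)f_n(x)-\mathbf 1_{A^c}(x)g_n(x).$$
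Then $\Delta_n\ge0$ by Jensen's inequality, and $\int\Delta_n\,d\mu\le2^{-n}$. So the Borel set $G=\{x:\Delta_n(x)\to0\}$ has full measure.

Let $x\in G\cap A$ and $x'\in G\setminus A$, and suppose that $z\in I(p_x)\cap I(p_{x'})$. By Lemma 2, there are tilts $r$ of $p_x$ and $r'$ of $p_{x'}$ that both have barycentre $z$. Their densities are bounded, so $\varepsilon r\le p_x$ and $\varepsilon r'\le p_{x'}$ for some $\varepsilon>0$. Exchange these two pieces:
$$q=p_x-\varepsilon r+\varepsilon r',\qquad q'=p_{x'}-\varepsilon r'+\varepsilon r.$$
These are probability measures with barycentres $x$ and $x'$, and $q+q'=p_x+p_{x'}$. Moreover, $q(U)\ge\varepsilon r'(U)>0$, because $x'\notin A$.

By Jensen's inequality,
$$\int\psi_n\,dq\ge f_n(x)+q(U),\qquad\int\psi_n\,dq'\ge g_n(x').$$
Adding these inequalities and using $q+q'=p_x+p_{x'}$, we get
$$0<q(U)\le\Delta_n(x)+\Delta_n(x')\longrightarrow0,$$
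a contradiction. ∎

## 4. Proof of Theorem 1

Fix a countable base $(U_k)_{k\ge1}$ of open subsets of $\mathbb R^d$. The support of a measure is the complement of the union of those $U_k$ to which it gives mass zero.

**Step 1: a maximal coupling.** For $P\in\mathcal M$, put $m_k(P)=\mu\{x:P_x(U_k)>0\}$. Choose a sequence $(P^n)_{n\ge1}$ in $\mathcal M$ such that $\sup_nm_k(P^n)=\sup_{\mathcal M}m_k$ for every $k$. Let $\hat P=\sum_n2^{-n}P^n\in\mathcal M$, and let $(p_x)$ be a martingale kernel of $\hat P$. Since $p_x=\sum_n2^{-n}P^n_x$ almost everywhere, $\hat P$ maximises every $m_k$.

Put $A_k=\{x:p_x(U_k)=0\}$. For any $P\in\mathcal M$,
$$m_k(\hat P)\ \ge\ m_k\big(\tfrac12(\hat P+P)\big)=m_k(\hat P)+\mu\{x\in A_k:P_x(U_k)>0\}.$$
Hence
$$P(A_k\times U_k)=0\qquad\text{for all }P\in\mathcal M\text{ and all }k.\tag{2}$$
This gives $\operatorname{supp}P_x\subset\operatorname{supp}p_x$ almost everywhere. If another coupling also has maximal convex supports, the two opposite inclusions give uniqueness. So (a) holds for every version of the kernel of $\hat P$.

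**Step 2: the partition outside a null set.** By (2), Proposition 4 applies to each $U_k$. Let $G$ be the intersection of the resulting sets of full measure. If $x,x'\in G$ and $I(p_x)$ meets $I(p_{x'})$, then $x$ and $x'$ belong to exactly the same sets $A_k$. Therefore
$$x,x'\in G,\quad I(p_x)\cap I(p_{x'})\ne\emptyset\quad\Longrightarrow\quad\operatorname{supp}p_x=\operatorname{supp}p_{x'}.\tag{3}$$

**Step 3: the remaining null set.** By Lusin's theorem, there are nonempty compact sets $K_1\subset K_2\subset\cdots\subset G$ with $\mu(K_j)\to1$, on each of which $x\mapsto p_x$ is weakly continuous. Replace $G$ by $\bigcup_jK_j$. The map $B(x,\theta)=b(p_x^\theta)$ is continuous on each compact set $L_j=K_j\times\{|\theta|\le j\}$. By Lemma 2,
$$W:=\bigcup_{x\in G}I(p_x)=\bigcup_jB(L_j).$$
Thus $W$ is $\sigma$-compact, and it contains $G$.

Each $B|_{L_j}$ has a Borel right inverse, by the following standard construction. Write $L_j=c(T)$, where $T\subset[0,1]$ is the Cantor set and $c$ is continuous. Send $z\in B(L_j)$ to $c(\tau(z))$, where
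$$\tau(z)=\min\{t\in T:B(c(t))=z\}.$$
The function $\tau$ is Borel, because $\{\tau\le s\}=B(c(T\cap[0,s]))$ is compact.

Using the first $j$ with $z\in B(L_j)$, we obtain a Borel map $(\xi,\vartheta):W\to G\times\mathbb R^d$ with $B(\xi(z),\vartheta(z))=z$. Define
$$\hat p_z=\begin{cases}p_z,&z\in G,\\ p_{\xi(z)}^{\vartheta(z)},&z\in W\setminus G,\\ \delta_z,&z\notin W.\end{cases}$$
This is a martingale kernel of $\hat P$. By Lemma 2, $z\in I_z$ for every $z$.

If $z\in W$, then $\hat p_z$ is equivalent to $p_x$ for some $x\in G$. So the two have the same support, and $I_z=I(p_x)\subset W$. If $z\notin W$, then $I_z=\{z\}$, which meets no other cell. Hence (3) gives (c).

**Step 4: measurability.** By Lemma 2 and continuity in $\theta$,
$$\operatorname{dist}\big(a,C(\hat p_x)\big)=\inf_{\theta\in\mathbb Q^d}\big|a-b(\hat p_x^{\,\theta})\big|,$$
which is Borel in $x$. Distances are $1$-Lipschitz in $a$, so the countably many maps $\operatorname{dist}(a,\cdot)$, $a\in\mathbb Q^d$, already generate the Wijsman topology. This proves (b) and completes the proof of Theorem 1. ∎

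## 5. Complement: the boundaries of the cells

Applying Proposition 4 in one more dimension gives a refinement. Write $\partial I_x=\overline{I_x}\setminus I_x$.

**Proposition 5.** *The kernel in Theorem 1 can be chosen so that the sets*
$$D_x=\operatorname{supp}\big(\hat p_x|_{\partial I_x}\big),\qquad Z_x=\{y:\nu\{y\}>0,\ \hat p_x\{y\}>0\}$$
*are constant on each cell and, for every $P\in\mathcal M$, contain the corresponding sets for $P_x$ for $\mu$-a.e. $x$.*

This gives [10, Proposition 2.4], with $\underline J(x)=I_x\cup Z_x$ and $\bar J(x)=I_x\cup\overline{\operatorname{conv}}\,D_x$. The set $\bar J(x)$ is convex because it is the union of $I_x$ and a convex subset of $\overline{I_x}$.

*Proof.* Take a kernel $(p^0_x)$ from Theorem 1, with cells $I^0_x$. By (c), these cells are the level sets of the bounded Borel function
$$\lambda(x)=\sum_k3^{-k}\,\mathbf 1\{p^0_x(U_k)>0\}.$$
Let $\mathcal V$ be the countable family of Borel subsets of $\mathbb R^{d+1}$ of the forms
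$$U_k\times\mathbb R,\qquad\{(y,s):y\in U_k,\ \lambda(y)\ne s\},\qquad\{a\}\times\mathbb R\quad\text{with }\nu\{a\}>0.$$
For $P\in\mathcal M$ and a.e. $x$, the measure $P_x$ is carried by $\overline{I^0_x}$. So $P_x\otimes\delta_{\lambda(x)}$ gives these sets the masses $P_x(U_k)$, $P_x(U_k\cap\partial I^0_x)$ and $P_x\{a\}$.

Run Step 1 with the functionals $\mu\{x:(P_x\otimes\delta_{\lambda(x)})(V)>0\}$, $V\in\mathcal V$. We obtain $\hat P=\mu(dx)p_x(dy)\in\mathcal M$ such that, for all $P\in\mathcal M$, all $V\in\mathcal V$ and a.e. $x$,
$$(p_x\otimes\delta_{\lambda(x)})(V)=0\ \Longrightarrow\ (P_x\otimes\delta_{\lambda(x)})(V)=0.\tag{4}$$
This gives (a), the equality $I(p_x)=I^0_x$ almost everywhere, and the asserted inclusions.

Let $\tilde\mu$ and $\tilde\nu$ be the laws of $(X,\lambda(X))$ and $(Y,\lambda(X))$ when $(X,Y)\sim\hat P$. Under any martingale coupling of $\tilde\mu$ and $\tilde\nu$, the two last coordinates form a bounded martingale with equal second moments, so they coincide. Such a coupling is therefore the law of $((X,\lambda(X)),(Y,\lambda(X)))$ under some $P\in\mathcal M$.

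By (4), Proposition 4 now applies to the pair $(\tilde\mu,\tilde\nu)$, the kernel $(x,s)\mapsto p_x\otimes\delta_s$ and each $V\in\mathcal V$. Note that $I(p_x\otimes\delta_s)=I(p_x)\times\{s\}$. We obtain a Borel set $G$ of full $\mu$-measure on which $I(p_x)=I^0_x$, and on which the family of sets $V\in\mathcal V$ charged by $p_x\otimes\delta_{\lambda(x)}$ depends only on the cell of $x$.

So (3) holds, and the support of $p_x|_{\partial I^0_x}$ and the set of atoms of $\nu$ charged by $p_x$ are constant on each cell within $G$. Finish with Steps 3 and 4. Constancy is preserved, because Step 3 uses only measures equivalent to some $p_x$ with $x\in G$, and Dirac masses on singleton cells. ∎
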